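\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[left=1.8cm,top=2.3cm,right=1.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dima}{dim_A}
\DeclareMathOperator{\lcodima}{\underline{co\,dim}_A}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[$A_p$-properties of distance functions via doubling]
{A short proof of the Muckenhoupt $A_p$-properties of\\ distance functions via doubling measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a closed porous set in a metric space with a doubling measure $\mu$. Dyda, Ihnatsyeva, Lehrb\"ack, Tuominen and V\"ah\"akangas determined, in terms of the Assouad (co)dimension of $E$, exactly when $w=\dist(\cdot,E)^{-\alpha}$ is an $A_p$-weight. We give a short and self-contained proof of their theorem. In place of Gehring's lemma, we apply the elementary decay estimate for neighborhoods of a porous set to the measure $w\,d\mu$. The proof also shows that $w$ is a Muckenhoupt weight as soon as $w\,d\mu$ is doubling.
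\end{abstract}

\maketitle

\section{Introduction}

Powers of the distance $\delta_E(x)=\dist(x,E)$ to a closed set $E$ are among the most useful examples of Muckenhoupt weights. Once $\delta_E^{-\alpha}$ is known to lie in a class $A_p$, the general weighted theory becomes available and yields, for instance, Hardy--Sobolev inequalities. The admissible exponents were studied by Horiuchi~\cite{Hor} in $\R^n$ and by Aimar, Carena, Dur\'an and Toschi~\cite{ACDT} for regular sets in metric spaces. The following characterization is the main theorem of Dyda, Ihnatsyeva, Lehrb\"ack, Tuominen and V\"ah\"akangas~\cite[Theorem~1.1]{DILTV}.

\begin{thm}\label{t.main}
Let $E$ be a nonempty closed subset of an Ahlfors $Q$-regular metric space, and suppose that $\dima(E)<Q$. For $\alpha\in\R$, the function $w=\delta_E^{-\alpha}$ satisfies
\begin{itemize}
\item[(A)] $w\in A_p\iff (1-p)(Q-\dima(E))<\alpha<Q-\dima(E)$, when $1<p<\infty$;
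\item[(B)] $w\in A_1\iff 0\le\alpha<Q-\dima(E)$.
\end{itemize}
\end{thm}

Here $\dima$ denotes the Assouad dimension. More generally, by~\cite[Corollary~3.7]{DILTV}, the theorem holds for porous sets in any metric space with a doubling measure $\mu$, with the lower Assouad codimension $\lcodima(E)$ in the role of $Q-\dima(E)$. We prove both versions from the definitions, which are recalled in Section~\ref{s.prelim}. For later extensions to nonporous sets, which are not considered here, see~\cite{ALMV,GV,Mud,PU}.

The difficulty lies in showing that the inequalities are strict. In~\cite{DILTV} this rests on two separate results:
\begin{itemize}
\item[(i)] Porous sets have positive codimension. This is quoted from~\cite[Remark~3.6]{KLV} and comes from~\cite[Corollary~4.5]{JJKRRS}, whose proof uses the maximal function theorem.
\item[(ii)] Aikawa's integrability condition for $\delta_E^{-\alpha}$ is self-improving~\cite[Lemma~2.2]{Leh}. This is deduced from a metric space version of Gehring's lemma~\cite{Geh}.
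\end{itemize}
Instead of (ii) one can use the self-improvement of general Muckenhoupt weights, cf.~\cite[Section~2]{Mud}, but this in turn depends on the reverse H\"older inequality.

Our observation is that (ii) is not needed. Porosity is a metric property, so the decay of measure expressed by (i) holds for \emph{every} doubling measure. In particular it holds for $w\,d\mu$ when $w\in A_p$. A decay exponent $\eps>0$ for $w\,d\mu$ gives the decay exponent $\alpha+\eps$ for $\mu$, and this is the strict inequality. Thus one short packing argument, given in Theorem~\ref{t.converse}, replaces both (i) and (ii). No reverse H\"older inequalities, maximal functions, dyadic cubes or Whitney covers are used. Since the argument needs nothing from $w\in A_p$ except doubling, we also find that $w\,d\mu$ is doubling precisely when $\alpha<\lcodima(E)$; see Corollary~\ref{c.porous}.

\section{Preliminaries on measures and dimensions}\label{s.prelim}

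Let $(X,d)$ be a metric space with at least two points. Balls $B=B(x,r)$ are open, and $2B=B(x,2r)$. A Borel measure $\nu$ on $X$ is \emph{doubling} if there is a constant $C$ such that $0<\nu(2B)\le C\nu(B)<\infty$ for all balls $B$. Throughout, $\mu$ is a fixed doubling measure and $E\subset X$ is nonempty and closed. For $F\subset X$ we write
\[
F_r=\{y\in X:\dist(y,F)<r\},
\]
and we agree that $\delta_E^0=1$. The letter $C$ denotes constants that may change from line to line but do not depend on the points and radii under consideration.

A \emph{weight} is a measurable function $w$ that is positive almost everywhere and satisfies $w(B):=\int_B w\,d\mu<\infty$ for all balls $B$. Write $\fint_B=\mu(B)^{-1}\int_B$. The classes $A_p$, $1<p<\infty$, and $A_1$ consist of the weights for which
\[
\sup_B\biggl(\fint_B w\,d\mu\biggr)\biggl(\fint_B w^{1/(1-p)}\,d\mu\biggr)^{p-1}<\infty
\quad\text{and}\quad
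\sup_B\biggl(\fint_B w\,d\mu\biggr)\esssup_B\frac1w<\infty,
\]
respectively. Clearly $A_1\subset A_p$.

The \emph{lower Assouad codimension} $\lcodima(E)$ is the supremum of those $\rho\ge0$ for which, with some $C\ge 1$,
\begin{equation}\label{e.codim}
\mu(E_r\cap B(x,R))\le C\Bigl(\frac rR\Bigr)^{\rho}\mu(B(x,R))
\qquad\text{for } x\in E,\ \ 0<r\le R<2\diam(X).
\end{equation}
Letting $r\to0$ shows that $\mu(E)=0$ if $\lcodima(E)>0$. The \emph{Assouad dimension} $\dima(E)$ is the infimum of those $s\ge0$ for which, with some $C\ge1$ and for the same $x,r,R$, at most $C(R/r)^s$ balls of radius $r$ are needed to cover $E\cap B(x,R)$.

The set $E$ is \emph{porous}, with constant $0<c<1$, if $B(x,r)\setminus E$ contains a ball $B(y,cr)$ whenever $x\in E$ and $0<r<2\diam(X)$. The space $X$ is \emph{(Ahlfors) $Q$-regular}, $Q>0$, if $C^{-1}r^Q\le\mu(B(x,r))\le Cr^Q$ for $x\in X$ and $0<r<\diam(X)$.

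\begin{rem}\label{r.radii}
Suppose that $X$ is bounded and let $R_0=\frac32\diam(X)$. Every ball of radius at least $R_0$ equals $X$, so the $A_p$-conditions need only be tested for radii below $2\diam(X)$. Moreover, after a change of constants, \eqref{e.codim} and the covering bound remain valid for $R<6\diam(X)=4R_0$. Indeed, for $r<R_0\le R$ we apply them with $R_0$ in place of $R$, and for $R_0\le r\le R$ they are trivial. By doubling, $Q$-regularity also extends to radii below $6\diam(X)$. We use these ranges without further comment.
\end{rem}

The next lemma is well known, see~\cite[Lemma~3.12]{BHR} and~\cite[Lemma~3.4]{KLV}, and serves only to pass from doubling spaces to regular ones. We include the standard volume comparison for completeness.

\begin{lem}\label{l.regular}
If $\lcodima(E)>0$, then $E$ is porous. If $X$ is $Q$-regular, then $\lcodima(E)=Q-\dima(E)$.
\end{lem}

\begin{proof}
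Suppose that \eqref{e.codim} holds with $\rho>0$, and choose $0<c<\frac12$ with $C(2c)^\rho<1$. For $x\in E$ and $0<r<2\diam(X)$, the set $E_{cr}$ then cannot contain $B(x,r/2)$. Any $y\in B(x,r/2)\setminus E_{cr}$ satisfies $B(y,cr)\subset B(x,r)\setminus E$, so $E$ is porous.

Now let $X$ be $Q$-regular, and let $x\in E$ and $0<r\le R<2\diam(X)$. If $s>\dima(E)$, cover $E\cap B(x,2R)$ by at most $C(R/r)^s$ balls of radius $r$. The doubled balls cover $E_r\cap B(x,R)$, whose measure is therefore at most $C(R/r)^sr^Q\le C(r/R)^{Q-s}\mu(B(x,R))$. Hence $\lcodima(E)\ge Q-s$.

Conversely, suppose that \eqref{e.codim} holds with an exponent $\rho$. If $x_1,\dots,x_N\in E\cap B(x,R)$ have mutual distances at least $r$, then the balls $B(x_i,r/2)$ are disjoint subsets of $E_r\cap B(x,2R)$. Thus $Nr^Q\le C(r/R)^\rho R^Q$, that is, $N\le C(R/r)^{Q-\rho}$. Taking $N=1$ and $r\to0$ gives $\rho\le Q$. When $N$ is maximal, the balls $B(x_i,r)$ cover $E\cap B(x,R)$, and so $\dima(E)\le Q-\rho$.
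\end{proof}

\section{Powers of distance functions as doubling weights}\label{s.distance}

We begin with the estimate behind the sufficiency of the dimensional bounds. This part follows the usual lines. The distinction between balls near to and far from $E$ is as in~\cite[Theorem~3.4]{DILTV}, and the sum over layers is the standard passage from the codimension to Aikawa's condition; cf.~\cite{Aik,LT}.

\begin{lem}\label{l.mean}
Let $-\infty<\alpha<\lcodima(E)$. Then every ball $B=B(x,r)$ with $0<r<2\diam(X)$ satisfies
\begin{equation}\label{e.mean}
\fint_B\delta_E^{-\alpha}\,d\mu\le C D_B^{-\alpha},\qquad\text{where } D_B=\delta_E(x)+r.
\end{equation}
\end{lem}

\begin{proof}
We have $\delta_E\le D_B$ in $B$, which settles the case $\alpha\le0$. Let $\alpha>0$. If $\delta_E(x)\ge2r$, then $\delta_E\ge\delta_E(x)-r\ge D_B/3$ in $B$, and \eqref{e.mean} again follows.

Otherwise, take $z\in E$ with $d(x,z)<2r$ and put $R=3r$. Choose $\rho>\alpha$ for which \eqref{e.codim} holds. Since $\mu(E)=0$, summing over the layers $\{2^{-k-1}R\le\delta_E<2^{-k}R\}$ gives
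\begin{equation}\label{e.aikawa}
\fint_{B(z,R)}\delta_E^{-\alpha}\,d\mu
\le C\sum_{k=0}^\infty(2^{-k-1}R)^{-\alpha}\,2^{-k\rho}\le CR^{-\alpha}.
\end{equation}
As $B\subset B(z,R)\subset B(x,5r)$ and $D_B<R$, the claim follows by doubling.
\end{proof}

The converse is the heart of the proof. Its case $\alpha=0$ is statement (i) of the Introduction. The method of discarding a fixed fraction of the measure at each scale is classical in that case; compare~\cite[Lemma~5.8]{DS}, where generalized dyadic cubes are used. The point here is to run this method with the weighted measure.

\begin{thm}\label{t.converse}
Let $E$ be porous and let $\alpha\ge0$. If the measure $d\nu=\delta_E^{-\alpha}\,d\mu$ is doubling, then $\lcodima(E)>\alpha$.
\end{thm}

\begin{proof}
Write the porosity constant as $c=2\lambda$. Given $x\in E$ and $0<r<2\diam(X)$, choose $B(y,2\lambda r)\subset B(x,r)\setminus E$. Then $B(y,\lambda r)\subset B(x,r)\setminus E_{\lambda r}$ and $B(x,3r)\subset B(y,4r)$. Since $\nu$ is doubling, there is $K>1$, independent of $x$ and $r$, such that
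\begin{equation}\label{e.hole}
\nu(B(x,3r))\le K\,\nu\bigl(B(x,r)\setminus E_{\lambda r}\bigr).
\end{equation}
Define $\eps>0$ by $\lambda^\eps=1-1/K$.

Fix $x\in E$ and $0<R<2\diam(X)$, and let $F=E\cap B(x,2R)$. For $0<r\le R$ we have
\[
E_r\cap B(x,R)\subset F_r\subset B(x,3R).
\]
Take a maximal set of points $x_i\in F$ with mutual distances at least $2r$. The balls $B(x_i,r)$ are disjoint subsets of $F_r$, and there are at most countably many of them because $\nu(F_r)<\infty$. By maximality, the balls $B(x_i,3r)$ cover $F_r$. Using \eqref{e.hole} and $F_{\lambda r}\subset E_{\lambda r}$, we obtain
\[
\nu(F_r)\le\sum_i\nu(B(x_i,3r))
\le K\sum_i\nu\bigl(B(x_i,r)\setminus E_{\lambda r}\bigr)
\le K\bigl(\nu(F_r)-\nu(F_{\lambda r})\bigr).
\]
In other words, $\nu(F_{\lambda r})\le\lambda^\eps\nu(F_r)$ for all $0<r\le R$. If $k\ge0$ is the integer with $\lambda^{k+1}R<r\le\lambda^kR$, then iteration gives
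\begin{equation}\label{e.decay}
\nu(F_r)\le\lambda^{k\eps}\nu(F_R)\le\Bigl(\frac r{\lambda R}\Bigr)^{\eps}\nu(B(x,3R)).
\end{equation}

It remains to return to $\mu$. The density $\delta_E^{-\alpha}$ is at least $r^{-\alpha}$ in $E_r$ and at most $(\lambda R)^{-\alpha}$ outside $E_{\lambda R}$. Hence, by \eqref{e.decay} and \eqref{e.hole},
\begin{align*}
\mu(E_r\cap B(x,R))\le r^\alpha\nu(F_r)
&\le Kr^\alpha\Bigl(\frac r{\lambda R}\Bigr)^{\eps}\nu\bigl(B(x,R)\setminus E_{\lambda R}\bigr)\\
&\le K\Bigl(\frac r{\lambda R}\Bigr)^{\alpha+\eps}\mu(B(x,R)).
\end{align*}
This is \eqref{e.codim} with $\rho=\alpha+\eps$.
\end{proof}

We can now prove the characterization in doubling spaces. Parts (A) and (B) below are~\cite[Corollary~3.7]{DILTV}.

\begin{cor}\label{c.porous}
Let $E$ be porous. For $\alpha\in\R$, the function $w=\delta_E^{-\alpha}$ satisfies
\begin{itemize}
\item[(A)] $w\in A_p\iff(1-p)\lcodima(E)<\alpha<\lcodima(E)$, when $1<p<\infty$;
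\item[(B)] $w\in A_1\iff0\le\alpha<\lcodima(E)$;
\item[(C)] $w\,d\mu$ is doubling $\iff\alpha<\lcodima(E)$.
\end{itemize}
\end{cor}

\begin{proof}
Write $\kappa=\lcodima(E)$. Theorem~\ref{t.converse} with exponent $0$ gives $\kappa>0$. Thus $\mu(E)=0$, and all powers of $\delta_E$ are positive and finite almost everywhere. It also follows that the conclusion of Theorem~\ref{t.converse} holds trivially for negative exponents.

(A) Put $\beta=\alpha/(1-p)$ and $v=w^{1/(1-p)}=\delta_E^{-\beta}$. The stated bounds say exactly that $\alpha<\kappa$ and $\beta<\kappa$. If they hold, then Lemma~\ref{l.mean} shows that $w$ is a weight and that
\[
\biggl(\fint_Bw\,d\mu\biggr)\biggl(\fint_Bv\,d\mu\biggr)^{p-1}\le CD_B^{-\alpha-\beta(p-1)}=C.
\]
Conversely, let $w\in A_p$. Then $w(B)$ and $v(B)$ are positive and finite for every ball $B$. The $A_p$-condition, the doubling property of $\mu$ and H\"older's inequality give
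\[
w(2B)\,v(2B)^{p-1}\le C\mu(2B)^p\le C\mu(B)^p\le C\,w(B)\,v(B)^{p-1}.
\]
Since $w(B)\le w(2B)$ and $v(B)\le v(2B)$, both $w\,d\mu$ and $v\,d\mu$ are doubling. Theorem~\ref{t.converse} yields $\alpha<\kappa$ and $\beta<\kappa$.

(B) If $0\le\alpha<\kappa$, then $1/w\le D_B^\alpha$ in $B$, and so $w\in A_1$ by Lemma~\ref{l.mean}. Conversely, if $w\in A_1\subset A_2$, then $\alpha<\kappa$ by (A). If $\alpha$ were negative, then for $x\in E$ and every $t>0$ we would have $1/w\ge t^\alpha$ in the ball $B(x,t)$, which has positive measure. Letting $t\to0$ would give $\esssup_{B(x,1)}1/w=\infty$, contrary to $w\in A_1$.

(C) Necessity is Theorem~\ref{t.converse}. If $\alpha<\kappa$, then $w\in A_p$ for large $p$ by (A), and we saw above that $w\,d\mu$ is then doubling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
By Lemma~\ref{l.regular}, we have $\lcodima(E)=Q-\dima(E)>0$, and $E$ is porous. Hence Corollary~\ref{c.porous} applies.
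\end{proof}

\begin{rem}
The sufficient conditions in~\cite[Theorem~3.4]{DILTV} are stated without porosity. Each of them implies $\lcodima(E)>0$, so they also follow from Lemma~\ref{l.regular} and Corollary~\ref{c.porous}.

The self-improvement (ii) is now a consequence of the characterization. Indeed, suppose that Aikawa's condition holds with an exponent $\alpha>0$, that is, the mean value in \eqref{e.aikawa} is at most $CR^{-\alpha}$ for all $z\in E$ and $0<R<2\diam(X)$. Chebyshev's inequality gives \eqref{e.codim} with $\rho=\alpha$, so $E$ is porous. The proof of Lemma~\ref{l.mean} gives \eqref{e.mean}, and hence $\delta_E^{-\alpha}\in A_1$. By Corollary~\ref{c.porous}(B) we have $\alpha<\lcodima(E)$, and therefore \eqref{e.aikawa} holds with some larger exponent as well.
\end{rem}

\begin{rem}
By Corollary~\ref{c.porous}, a power of the distance to a porous set belongs to $\bigcup_{1\le p<\infty}A_p$ if and only if it is the density of a doubling measure. This fails for general sets. Mudarra~\cite[Theorem~1.2]{Mud} constructed a set $E\subset\R$ for which $\delta_E^{-\alpha}$ is a doubling weight outside all Muckenhoupt classes whenever $\alpha<1$ and $\alpha\ne0$.
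\end{rem}

\begin{thebibliography}{99}

\bibitem{Aik} H.~Aikawa, \emph{Quasiadditivity of Riesz capacity}, Math. Scand. \textbf{69} (1991), 15--30.

\bibitem{ACDT} H.~Aimar, M.~Carena, R.~Dur\'an and M.~Toschi, \emph{Powers of distances to lower dimensional sets as Muckenhoupt weights}, Acta Math. Hungar. \textbf{143} (2014), 119--137.

\bibitem{ALMV} T.~C.~Anderson, J.~Lehrb\"ack, C.~Mudarra and A.~V.~V\"ah\"akangas, \emph{Weakly porous sets and Muckenhoupt $A_p$ distance functions}, J. Funct. Anal. \textbf{287} (2024), 110558; arXiv:2209.06284.

\bibitem{BHR} M.~Bonk, J.~Heinonen and S.~Rohde, \emph{Doubling conformal densities}, J. Reine Angew. Math. \textbf{541} (2001), 117--141.

\bibitem{DS} G.~David and S.~Semmes, \emph{Fractured fractals and broken dreams}, Oxford University Press, 1997.

\bibitem{DILTV} B.~Dyda, L.~Ihnatsyeva, J.~Lehrb\"ack, H.~Tuominen and A.~V.~V\"ah\"akangas, \emph{Muckenhoupt $A_p$-properties of distance functions and applications to Hardy--Sobolev -type inequalities}, Potential Anal. \textbf{50} (2019), 83--105; arXiv:1705.01360.

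\bibitem{Geh} F.~W.~Gehring, \emph{The $L^p$-integrability of the partial derivatives of a quasiconformal mapping}, Acta Math. \textbf{130} (1973), 265--277.

\bibitem{GV} I.~G\'omez Vargas, \emph{New characterizations of Muckenhoupt $A_p$ distance weights for $p>1$}, arXiv:2507.18805.

\bibitem{Hor} T.~Horiuchi, \emph{The imbedding theorems for weighted Sobolev spaces II}, Bull. Fac. Sci. Ibaraki Univ. Ser. A \textbf{23} (1991), 11--37.

\bibitem{JJKRRS} E.~J\"arvenp\"a\"a, M.~J\"arvenp\"a\"a, A.~K\"aenm\"aki, T.~Rajala, S.~Rogovin and V.~Suomala, \emph{Packing dimension and Ahlfors regularity of porous sets in metric spaces}, Math. Z. \textbf{266} (2010), 83--105; arXiv:1701.08593.

\bibitem{KLV} A.~K\"aenm\"aki, J.~Lehrb\"ack and M.~Vuorinen, \emph{Dimensions, Whitney covers, and tubular neighborhoods}, Indiana Univ. Math. J. \textbf{62} (2013), 1861--1889; arXiv:1209.0629.

\bibitem{Leh} J.~Lehrb\"ack, \emph{Hardy inequalities and Assouad dimensions}, J. Anal. Math. \textbf{131} (2017), 367--398; arXiv:1402.6134.

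\bibitem{LT} J.~Lehrb\"ack and H.~Tuominen, \emph{A note on the dimensions of Assouad and Aikawa}, J. Math. Soc. Japan \textbf{65} (2013), 343--356.

\bibitem{Mud} C.~Mudarra, \emph{Weak porosity on metric measure spaces}, arXiv:2306.11419.

\bibitem{PU} M.~Pasquariello and I.~Uriarte-Tuero, \emph{Medians, oscillations, and distance functions}, arXiv:2507.21020.

\end{thebibliography}

\end{document}
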